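# A short proof of convergence for radially weighted curvature flows in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Sheng, W. Sheng and J. Yang proved that the flow $\partial_tX=-f(\rho)\sigma_k^\alpha\nu$ contracts strictly $h$-convex hypersurfaces of $\mathbb H^{n+1}$ to a point, and that the normalized radial function converges exponentially to a constant. We give a short proof that covers the critical and supercritical cases together. Their structural condition on $f$ makes the speed a jointly convex function of $2\sinh(\rho/2)$ and the radii $1/(\kappa_i-1)$. One scalar inequality for the sum of these radii then gives both the preservation of $h$-convexity and the scale-invariant lower curvature bound. Exponential convergence follows from the symmetries of the equation.

## 1. Introduction

Fix $o\in\mathbb H^{n+1}$, where $n\ge2$, and let $\rho$ be the distance from $o$. A closed hypersurface is *strictly $h$-convex* if its principal curvatures with respect to the outward normal $\nu$ satisfy $\kappa_i>1$. For $1\le k\le n$ and $\alpha>0$, consider the flow
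$$
\partial_tX=-\Phi\nu,\qquad \Phi=f(\rho)\,\sigma_k(\kappa)^\alpha. \tag{1}
$$
Let $\beta\ge1+k\alpha$, and put
$$
m=k\alpha,\qquad \mu=\beta-1-m\ge0,\qquad \gamma=\binom nk^{\alpha}.
$$
The scale factor and the normalized time are
$$
\lambda(t)=\begin{cases}e^{\gamma t},&\mu=0,\\ (1+\mu\gamma t)^{1/\mu},&\mu>0,\end{cases}
\qquad \tau=\gamma^{-1}\log\lambda .
$$
Thus $d\tau/dt=\lambda^{-\mu}$ and $(\lambda^\mu)'=\mu\gamma$. The weight $f$ is smooth and positive on $(0,\infty)$, and we assume:

- **(F1)** $f(r)=r^\beta(1+O(r^\delta))$ as $r\to0$, for some $\delta>0$.
- **(F2)** $f^{(j)}(r)=O(r^{\beta-j})$ as $r\to0$, for every $j\ge0$.
- **(F3)** The function $q=f^{1/(1+m)}$ satisfies $q''\ge\frac12\tanh(r/2)\,q'$.

**Theorem.** *Let $M_0$ be a smooth, closed, connected, strictly $h$-convex hypersurface enclosing $o$. The solution of (1) exists smoothly for all $t\ge0$, remains a strictly $h$-convex radial graph about $o$, and contracts to $o$. There is a constant $R>0$ such that its radial function satisfies*
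$$
\|\lambda(t)\rho(\cdot,t)-R\|_{C^j(\mathbb S^n)}\le C_je^{-c_j\tau}\qquad(t\ge0)
$$
*for every $j$, with $C_j,c_j>0$. If $\mu>0$, then $R=1$. If $\mu=0$, then $R$ depends on $M_0$.*

This contains both main results, Theorems 1.1 and 1.2, of Sheng, Sheng and Yang [SSY]. Conditions (F2) and (F3) are theirs. In place of (F1), they impose differentiability and vanishing conditions on $f-\sinh^\beta r$ at $0$. These make the difference $O(r^{\lfloor\beta\rfloor+1})$ when $\mu>0$ and $O(r^{\beta+\delta})$ when $\mu=0$, so they imply (F1).

### Previous work

Euclidean flows of this type were studied by Li, Sheng and Wang [LSW1, LSW2], Li, Xu and Zhang [LXZ], and Sheng and Yang [SY]. Hong [H] treated a hyperbolic flow with an additional forcing term. The flow (1) was treated in [SSY], and its analogue in a hemisphere in [SSY2].

The proof in [SSY] is the only earlier proof of the theorem that I know. It derives the full evolution equation of the inverse Weingarten map and estimates its largest eigenvalue in the barrier sense. It preserves $h$-convexity by a contact argument based on a sharp supporting-horoball inequality. A second argument, which needs a lower speed bound, gives the normalized lower curvature bound. Convergence is obtained by differentiating the radial graph equation, using separate asymptotics of $f'$ in the two regimes, and analysing a perturbed ODE for the mean radius.

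### What is new

The contribution of this paper is a simpler proof, which rests on three observations.

1. Condition (F3) says exactly that $q$ is convex in $s=2\sinh(\rho/2)$. Consequently $\Phi$ is jointly convex in $s$ and $B=(W-I)^{-1}$, where $W$ is the Weingarten map. All terms quadratic in the derivatives of curvature can therefore be discarded at once.
2. In the horospherical metric, the smooth function $\operatorname{tr}B$ satisfies a one-line differential inequality. It gives $\kappa_i-1\ge c\lambda$ directly. This replaces the eigenvalue barriers, the horoball inequality, the separate argument for $h$-convexity and the lower speed bound.
3. Rotations and time translations give solutions of the linearized equation. Their quotient decays exponentially by the maximum principle, with no computation involving $f'$ and no distinction between the regimes.

The horospherical support function is taken from Andrews, Chen and Wei [ACW, §5], and the horospherical metric from Espinar, Gálvez and Mira [EGM]. We derive the formulas that we need. The upper speed bound uses Tso's device [T], as does [SSY]. No result of [SSY] is used.

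### Standard tools

We use short-time existence and uniqueness for scalar parabolic equations, the maximum principle, interpolation, and the following three classical facts.

* A closed connected hypersurface of $\mathbb H^{n+1}$, $n\ge2$, with positive principal curvatures bounds a convex body [A].
* A convex symmetric function of the eigenvalues of a positive definite matrix is a convex function of the matrix [D].
* **Evans–Krylov and Schauder estimates** [K; L, Chapters IV and XIV]. Let $w$ be a smooth solution of $w_\tau=\mathcal F(D^2w,Dw,w,\tau)$ on $\mathbb S^n\times[0,\tau_*)$, $\tau_*\le\infty$, that is bounded in $C^2(\mathbb S^n)$. Suppose that the domain of $\mathcal F$ is convex in the Hessian variable and contains a neighbourhood of fixed size of the 2-jets of $w$. Suppose that on this domain $\mathcal F$ is uniformly elliptic, concave in the Hessian, and bounded together with each of its derivatives. Then $\sup_\tau\|w\|_{C^j(\mathbb S^n)}<\infty$ for every $j$.

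Positive constants $c,C$ depend only on $n,k,\alpha,f$ and $M_0$. We write $v_1\asymp v_2$ if $cv_2\le v_1\le Cv_2$.

## 2. The speed is convex

Put $G=\big(\sigma_k/\binom nk\big)^{1/k}$, so that $\Phi=\gamma f(\rho)G(\kappa)^m$. Set
$$
s=2\sinh\frac\rho2,\qquad B=(W-I)^{-1},\qquad J=\operatorname{tr}B .
$$
Then $\cosh\rho=1+s^2/2$, and $B$ has eigenvalues $b_i=1/(\kappa_i-1)$. Regard the speed as a function $\Phi=\Psi(s,B)$ of $s>0$ and $B>0$, and define
$$
a^{ij}=-\frac{\partial\Psi}{\partial B_{ij}},\qquad \omega=\frac1s\frac{\partial\Psi}{\partial s}.
$$
In an eigenbasis of $B$, the matrix $a$ is diagonal with entries
$$
a_i=m\Phi\,\frac{G_i}{G}\,(\kappa_i-1)^2>0,\qquad G_i=\frac{\partial G}{\partial\kappa_i}. \tag{2}
$$

**Lemma 1.** *The function $\Psi$ is jointly convex in $(s,B)$, and $(a_i-a_j)(b_i-b_j)\le0$. Moreover,*
$$
\omega s^2\ge(1+m)\Phi,\qquad a^{ij}B_{ij}\le m\Phi,\qquad \operatorname{tr}a\ge\frac{m\Phi G}{(1+J)^2}. \tag{3}
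$$

*Proof.* Write $q(\rho)=Q(s)$. By (F3),
$$
\cosh^2(\rho/2)\,Q''=q''-\tfrac12\tanh(\rho/2)\,q'\ge0,
$$
so $Q$ is convex.

The function $G_*(x)=1/G(1/x_1,\dots,1/x_n)$ is the power mean, with exponent $-k$, of the geometric means $(x_{i_1}\cdots x_{i_k})^{1/k}$. It is therefore concave and increasing. Hence
$$
P(b):=\frac1{G(\kappa)}=G_*\Big(\frac{b_1}{1+b_1},\dots,\frac{b_n}{1+b_n}\Big)
$$
is concave.

Now $\Psi=\gamma Q^{1+m}P^{-m}$. The function $(Q,P)\mapsto P\,(Q/P)^{1+m}$ is convex, increasing in $Q$ and decreasing in $P$. So $\Psi$ is convex in $(s,b)$. By [D], $P$ is concave as a function of $B$, so $\Psi$ is also convex in $(s,B)$. Convexity and symmetry in $b$ give $(a_i-a_j)(b_i-b_j)\le0$.

Since $Q$ is convex and $Q(0+)=0$, we have $sQ'\ge Q$. This is the first inequality in (3). The second follows from (2) and Euler's identity $\sum G_i\kappa_i=G$. For the third, concavity and homogeneity of $G_*$ give
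$$
1=G_*(1,\dots,1)\le\sum_i(\partial_iG_*)(1/\kappa)=G^{-2}\sum_iG_i\kappa_i^2 .
$$
Combine this with (2) and $\kappa_i-1=\kappa_i/(1+b_i)\ge\kappa_i/(1+J)$. ∎

## 3. The scalar equation

We use the hyperboloid model in $\mathbb R^{1,n+1}$, with $o=(1,0)$. The zeroth coordinate of a point $X$ is $\cosh\rho$. Let $D$ denote the connection of the round metric on $\mathbb S^n$.

On a closed, connected, strictly $h$-convex hypersurface, the vector $\ell=X-\nu$ is null and future directed. Write
$$
\ell=y\,(1,-z),\qquad z\in\mathbb S^n,\qquad y=\frac1\varphi=e^{-u}.
$$
Since $d\nu=dX\circ W$, we have
$$
dX=-d\ell\circ B. \tag{4}
$$
In particular, $g=\langle d\ell,d\ell\rangle=y^2|dz|^2$ is positive definite. So $z$ is a local diffeomorphism to $\mathbb S^n$, and hence a diffeomorphism because $n\ge2$. We use $z$ as the parameter. The function $u$ is the *horospherical support function*, and $g$ is the *horospherical metric*.

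The relations $\langle X,\ell\rangle=-1$, $\langle X,d\ell\rangle=0$ and $\langle X,X\rangle=-1$ are equivalent to
$$
X=\big(\cosh\rho,\ (\varphi-\cosh\rho)z+D\varphi\big),\qquad s^2=\frac{(\varphi-1)^2+|D\varphi|^2}{\varphi}. \tag{5}
$$
Comparing the components tangent to $\mathbb S^n$ in (4) gives
$$
B=\varphi\big(D^2\varphi+(\varphi-\cosh\rho)I\big). \tag{6}
$$
Put $\eta=1-y$. The zeroth coordinate of $\nu=X-\ell$ is
$$
h:=\sinh\rho\,\langle\partial_\rho,\nu\rangle=\cosh\rho-y=\eta+\tfrac12s^2 . \tag{7}
$$

Call $u$ *admissible* if $u>0$ and $B>0$. The initial function is admissible. Indeed, $h>0$ on $M_0$, since $M_0$ bounds a convex body with $o$ in its interior. At a minimum of $u$, (5) and (7) give $h=\sinh u$, so $u>0$.

Conversely, let $u$ be admissible and define $X$ by (5). Then $dX$ takes values in $\{X,\ell\}^\perp$, which is the image of $d\ell$. So (4) holds with $B$ given by (6). Thus $X$ is an immersion with unit normal $X-\ell$ and Weingarten map $I+B^{-1}$. By (7) we have $h>0$, so the radial projection to $\mathbb S^n$ is a local diffeomorphism, hence a diffeomorphism. Therefore $X$ is a strictly $h$-convex radial graph about $o$.

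For a family of such hypersurfaces, $\langle X_t,\nu\rangle=-\langle X_t,\ell\rangle=\langle X,\ell_t\rangle=u_t$. Up to tangential reparametrization, (1) is therefore the equation
$$
u_t=-\Psi(s,B)\qquad\text{on }\mathbb S^n. \tag{8}
$$
It is parabolic, since its linearization has principal coefficients $\varphi^2a^{ij}$ in a round orthonormal frame. Let $[0,T)$ be the maximal interval on which it has a smooth admissible solution.

## 4. Comparison with spheres

The spatially constant solutions of (8) are the spheres centred at $o$ whose radii satisfy
$$
r'=-\gamma f(r)\coth^mr. \tag{9}
$$

**Lemma 2.** *Every solution of (9) with $r(0)>0$ is positive for all $t\ge0$ and satisfies $\lambda r=R+O(e^{-c\tau})$ for some $R>0$. If $\mu>0$, then $R=1$.*

*Proof.* Here constants may depend on $r(0)$. Decrease $\delta$ so that $\delta\le2$, and so that $\delta<\mu$ if $\mu>0$. By (F1), equation (9) reads $r'=-\gamma r^{1+\mu}E(r)$, where $E\asymp1$ and $E=1+O(r^\delta)$ on $(0,r(0)]$. In particular, $r$ decreases and stays positive.

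If $\mu=0$, then $r\le Ce^{-ct}$. So $(\log\lambda r)'=\gamma(1-E)$ decays exponentially in $t=\tau$, which proves the claim.

If $\mu>0$, then $(r^{-\mu})'=\mu\gamma E\asymp(\lambda^\mu)'$, so $r\asymp1/\lambda$. Hence $(r^{-\mu}-\lambda^\mu)'=O(\lambda^{-\delta})$. Integration gives $r^{-\mu}-\lambda^\mu=O(\lambda^{\mu-\delta})$, that is, $(\lambda r)^{-\mu}=1+O(\lambda^{-\delta})$. ∎

At a spatial maximum of $u$, formulas (5) and (6) give $\rho=u$ and $B\le e^u\sinh u\,I$. Thus $\kappa_i\ge\coth u$ and $u_t\le-\gamma f(u)\coth^mu$ there. The reverse inequalities hold at a minimum. By ODE comparison, a solution of (9) that lies above or below $u$ at one time does so at all later times. Strict inequalities also persist, as one sees by inserting another solution of (9) between the two.

**Lemma 3.** *On $[0,T)$, each of $u,\rho,s,\eta,h$ is $\asymp1/\lambda$, and $|D\varphi|\le C/\lambda$.*

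*Proof.* Let $r_-$ and $r_+$ solve (9) with initial values $\min u(\cdot,0)$ and $\max u(\cdot,0)$. Then $r_-\le u\le r_+$. By (5), $\rho\ge u$, with equality where $D\varphi=0$. The zeroth coordinate of (4) is $s\,ds=-dy\circ B$, so $D\varphi=0$ at a maximum of $\rho$. Hence
$$
r_-\le u\le\rho\le r_+ .
$$
Now use Lemma 2, (5) and (7). ∎

## 5. The curvature estimate

In this section $\nabla$, $\Delta$ and norms refer to the horospherical metric $g$. Spatial subscripts on $X,\ell,\nu,y,s,\Phi,J$ denote covariant derivatives in a $g$-orthonormal frame, and repeated indices are summed. Define
$$
L=\partial_t-a^{ij}\nabla_i\nabla_j-\omega\,y_i\nabla_i .
$$

**Lemma 4.** *Along the flow,*
$$
L\eta\ge\eta\operatorname{tr}a-(1+m)\Phi, \tag{10}
$$
$$
L\Phi\le\Phi\,(\operatorname{tr}a+2m\Phi), \tag{11}
$$
$$
LJ\le\omega J\Big(h-\frac{\eta^2}{ns^2}\,J\Big). \tag{12}
$$

*Proof.* **Structure equations.** The vectors $\ell_i$ form an orthonormal basis of $\{X,\nu\}^\perp$, and $X_i=-B_{ip}\ell_p$ by (4). The Hessian $\ell_{ij}$ of the isometric immersion $\ell$ is normal to it, so it lies in the span of $X$ and $\nu$. It satisfies $\langle\ell_{ij},\ell\rangle=-\delta_{ij}$ and $\langle\ell_{ij},X\rangle=-\langle\ell_i,X_j\rangle=B_{ij}$. Hence
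$$
\ell_{ij}=\delta_{ij}\nu-B_{ij}\ell,\qquad X_{ij}=-(\nabla_jB_{ip})\ell_p-B_{ij}\nu+(B^2)_{ij}\ell. \tag{13}
$$
The symmetry of $X_{ij}$ shows that $\nabla B$ is totally symmetric. By the Gauss equation, the sectional curvatures of $g$ in an eigenframe of $B$ are
$$
K_{ij}=\langle\nu-b_i\ell,\ \nu-b_j\ell\rangle=1+b_i+b_j>0\qquad(i\ne j).
$$
Since $\nabla B$ is symmetric, the Ricci identity gives $\nabla_j\nabla_jB_{ii}=\nabla_i\nabla_iB_{jj}+K_{ij}(b_i-b_j)$, with no summation. Multiplying by $a_i$, summing, and using Lemma 1, we obtain
$$
a^{ij}\Delta B_{ij}=a^{ij}J_{ij}+\sum_{i<j}K_{ij}(a_i-a_j)(b_i-b_j)\le a^{ij}J_{ij}. \tag{14}
$$

By (8), $\ell_t=\Phi\ell$. Differentiating $\langle X,d\ell\rangle=0$ in time gives $\langle X_t,\ell_i\rangle=\Phi_i$, so
$$
X_t=\Phi_p\ell_p-\Phi\nu .
$$
Next, differentiate (4) in time and take the components along the $\ell_p$, using $\nu_i=-(I+B)_{ip}\ell_p$. The result is $\nabla^2\Phi+\Phi(I+B)=-B_t-\Phi B$. Thus, as an endomorphism,
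$$
B_t=-\nabla^2\Phi-\Phi(I+2B). \tag{15}
$$

The zeroth coordinates of $\ell,\nu,X$ are $y,h,1+s^2/2$. Taking zeroth coordinates in the formulas above gives
$$
y_t=\Phi y,\qquad y_{ij}=h\delta_{ij}-yB_{ij},\qquad ss_t=y_i\Phi_i-h\Phi, \tag{16}
$$
$$
ss_i=-B_{ip}y_p,\qquad s\Delta s+|\nabla s|^2=-y_iJ_i-hJ+y|B|^2. \tag{17}
$$

**Proof of (10).** By (16),
$$
L\eta=h\operatorname{tr}a-y\,(\Phi+a^{ij}B_{ij})+\omega|\nabla y|^2 .
$$
Now use $h\ge\eta$, $0<y<1$ and (3).

**Proof of (11).** Insert (15) and (16) into $\Phi_t=\omega ss_t-a^{ij}(B_t)_{ij}$. This gives
$$
L\Phi=\Phi\,(\operatorname{tr}a+2a^{ij}B_{ij}-\omega h),
$$
and (3) applies.

**Proof of (12).** Since $|\nabla y|=y|D\varphi|_{\mathbb S^n}$, the second formula in (5) reads $ys^2=\eta^2+|\nabla y|^2$. The first formula in (17) therefore gives $|\nabla s|^2\le|B|^2(y-\eta^2/s^2)$. The second then gives
$$
s\Delta s\ge-y_iJ_i-hJ+\frac{\eta^2}{s^2}|B|^2 . \tag{18}
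$$
By the chain rule and the convexity of $\Psi$,
$$
\Delta\Phi\ge\omega s\Delta s-a^{ij}\Delta B_{ij}.
$$
Combining this with the trace of (15), and then with (14) and (18), we find
$$
J_t\le-\Delta\Phi\le a^{ij}J_{ij}+\omega\Big(y_iJ_i+hJ-\frac{\eta^2}{s^2}|B|^2\Big).
$$
Since $|B|^2\ge J^2/n$, this proves (12). ∎

**Proposition 5.** *On $[0,T)$ we have $\kappa_i-1\asymp\lambda$ for every $i$.*

*Proof.* We use twice the following form of the maximum principle: if a smooth function $v$ is negative at $t=0$, then $Lv\ge0$ at any point where it first vanishes.

**Lower bound.** Take $N$ so large that $J<N\eta$ at $t=0$. By (10) and (3), $L\eta\ge-\omega s^2$. So at any point where $J=N\eta$, (12) gives
$$
L(J-N\eta)\le N\omega\Big(h\eta+s^2-\frac{N\eta^4}{ns^2}\Big)\le N\omega\lambda^{-2}(C-cN),
$$
where the last step uses Lemma 3. For large $N$ this is negative. Hence $J<N\eta\le C/\lambda$ on $[0,T)$, and so $\kappa_i-1\ge1/J\ge c\lambda$.

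**Upper bound.** By Lemma 3 we can fix $c_0>0$ such that $\zeta=\eta-c_0/\lambda$ satisfies $\zeta\asymp1/\lambda$. We have $L\zeta\ge L\eta$, because $\lambda$ increases. Since $f(\rho)\asymp\lambda^{-\beta}$,
$$
\lambda^\mu\Phi/\zeta\asymp(G/\lambda)^m. \tag{19}
$$
Take a new constant $N\ge1$ such that $\lambda^\mu\Phi<N\zeta$ at $t=0$. At a first point of equality, (10) and (11) give
$$
\begin{aligned}
0\le L(\lambda^\mu\Phi-N\zeta)&\le\mu\gamma\Phi+N\zeta(\operatorname{tr}a+2m\Phi)-N\eta\operatorname{tr}a+N(1+m)\Phi\\
&\le N\big(C\Phi-c_0\lambda^{-1}\operatorname{tr}a\big).
\end{aligned}
$$
As $J$ is bounded, (3) gives $\operatorname{tr}a\ge c\Phi G$. So $G\le C\lambda$ at this point. By (19) this forces $N\le C$, with $C$ independent of $N$.

For large $N$, equality therefore never occurs, and (19) gives $G\le C\lambda$ on $[0,T)$. Finally,
$$
(c\lambda)^{k-1}\max_i\kappa_i\le\sigma_k(\kappa)\le C\lambda^k ,
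$$
so $\kappa_i\le C\lambda$. ∎

In particular, $\kappa/\lambda$ stays in a compact subset of the positive cone. Hence $G\asymp\lambda$ and $G_i\asymp1$, and (2) gives
$$
\Phi\asymp\lambda^{-1-\mu},\qquad a_i\asymp\lambda^{-\mu}. \tag{20}
$$

## 6. Proof of the theorem

### Step 1. Long-time existence and smooth bounds

Put $\varepsilon=1/\lambda=e^{-\gamma\tau}$ and $w=\lambda(\varphi-1)$. By (5) and (6), the rescaled quantities $\tilde s=\lambda s$, $\tilde\rho=\lambda\rho$ and $\tilde B=\lambda B$ are given by
$$
\tilde s^2=\frac{w^2+|Dw|^2}{1+\varepsilon w},\qquad
\tilde\rho=\frac2\varepsilon\operatorname{arsinh}\frac{\varepsilon\tilde s}2,\qquad
\tilde B=(1+\varepsilon w)\Big(D^2w+\big(w-\tfrac\varepsilon2\tilde s^2\big)I\Big). \tag{21}
$$
For $w>0$, these expressions are smooth up to $\varepsilon=0$. Equation (8) becomes
$$
w_\tau=\gamma w-(1+\varepsilon w)\,\varepsilon^{-\beta}f(\varepsilon\tilde\rho)\;\sigma_k\big(\varepsilon I+\tilde B^{-1}\big)^\alpha. \tag{22}
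$$
By Lemma 3 and Proposition 5,
$$
c\le w\le C,\qquad |Dw|\le C,\qquad cI\le\tilde B\le CI. \tag{23}
$$
In particular, $w$ is bounded in $C^2$.

Consider the right side of (22) on the set of jets defined by (23), with $c/2$ and $2C$ in place of $c$ and $C$. This set is convex in $D^2w$, since $\tilde B$ is affine in $D^2w$. On it the operator is uniformly elliptic, and it is concave in $D^2w$ by Lemma 1. Its derivatives of every order are bounded uniformly in $\tau$. Indeed, (F2) bounds all $x$-derivatives of $\varepsilon^{-\beta}f(\varepsilon x)$ for $x\asymp1$, and $\partial_\tau$ acts on this function as $\gamma(\beta-x\partial_x)$.

The Evans–Krylov and Schauder estimates now give
$$
\|w\|_{C^j(\mathbb S^n)}\le C_j\quad\text{on }[0,T),\quad\text{for every }j. \tag{24}
$$
If $T$ were finite, the solution would extend smoothly to $t=T$. It would be admissible there by (23), and so could be continued. Thus $T=\infty$. By Section 3 the hypersurfaces are strictly $h$-convex radial graphs, and by Lemma 3 they contract to $o$.

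### Step 2. Decay of the gradient

Equation (8) is invariant under time translations and under rotations of $\mathbb S^n$. Its linearization is therefore satisfied by $\Phi=-u_t>0$ and by the derivatives of $u$ along the rotation fields. The latter are the components of $z\wedge Du\in\Lambda^2\mathbb R^{n+1}$.

A quotient of two solutions of a linear parabolic equation satisfies an equation with the same principal part and no zeroth-order term. So
$$
\xi=\frac{z\wedge Du}{\Phi}\qquad\text{satisfies}\qquad \xi_t=\varphi^2a^{ij}D_iD_j\xi+V^iD_i\xi
$$
for some smooth vector field $V$. Here we use a round orthonormal frame $e_1,\dots,e_n$.

Differentiating $z\wedge\xi=0$ gives $z\wedge D_i\xi=-e_i\wedge\xi$. Since $|z|=1$, it follows that
$$
\sum_i|D_i\xi|^2\ge\sum_i|e_i\wedge\xi|^2=\Phi^{-2}\sum_i\big(|Du|^2-(D_iu)^2\big)=(n-1)|\xi|^2 .
$$
By (20), and because $n\ge2$,
$$
\big(\partial_t-\varphi^2a^{ij}D_iD_j-V^iD_i\big)|\xi|^2=-2\varphi^2a^{ij}D_i\xi\cdot D_j\xi\le-c\lambda^{-\mu}|\xi|^2 .
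$$
As $d\tau=\lambda^{-\mu}dt$, the maximum principle yields $|\xi|\le Ce^{-c\tau}$. Using (20) again,
$$
|Dw|=\lambda\varphi\Phi\,|\xi|\le Ce^{-c\tau}. \tag{25}
$$

### Step 3. The limit

Let $I_t$ be the set of initial values $r(0)$ for which the solution of (9) satisfies
$$
\min u(\cdot,t)\le r(t)\le\max u(\cdot,t). \tag{26}
$$
By the strict comparison in Section 4, the sets $I_t$ decrease as $t$ increases. They are closed subsets of the compact interval $I_0$. They are nonempty, because $r_-\le u\le r_+$ and $r(t)$ depends continuously on $r(0)$. So a single solution $r$ satisfies (26) for all $t$.

Let $R$ be the constant that Lemma 2 assigns to this solution, so that $R=1$ if $\mu>0$. By (25) and (26),
$$
|w-R|\le\operatorname{osc}w+|\lambda(e^r-1)-R|\le Ce^{-c\tau}.
$$
The bounds (24) and the interpolation inequality $\|v\|_{C^j}^2\le C_j\|v\|_{C^0}\|v\|_{C^{2j}}$ now show that $w\to R$ exponentially in $\tau$, in every $C^j$.

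It remains to pass from $z$ to the radial direction $\theta$. By (5), $\theta=Y/|Y|$, where
$$
Y=\big(w-\tfrac\varepsilon2\tilde s^2\big)z+Dw .
$$
Together with (21), this shows that $\theta(z)\to z$ and $\tilde\rho(z)\to R$ exponentially in every $C^j$. The maps $z\mapsto\theta(z)$ form a smooth family of diffeomorphisms converging smoothly to the identity. Their inverses are therefore bounded in every $C^j$, uniformly for $t\ge0$. Hence the normalized radial function $\tilde\rho\circ\theta^{-1}$ converges to $R$ exponentially in every $C^j$.

Finally, when $\mu=0$, replacing a spherical solution $r(t)$ by $r(t+t_0)$ multiplies its limit by $e^{-\gamma t_0}$. So in this case $R$ does depend on $M_0$. ∎

## References

[A] S. Alexander, *Locally convex hypersurfaces of negatively curved spaces*, Proc. Amer. Math. Soc. 64 (1977), 321–325.

[ACW] B. Andrews, X. Chen and Y. Wei, *Volume preserving flow and Alexandrov–Fenchel type inequalities in hyperbolic space*, J. Eur. Math. Soc. 23 (2021), 2467–2509.

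[D] C. Davis, *All convex invariant functions of hermitian matrices*, Arch. Math. 8 (1957), 276–278.

[EGM] J. M. Espinar, J. A. Gálvez and P. Mira, *Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems*, J. Eur. Math. Soc. 11 (2009), 903–939.

[H] F. Hong, *On a class of fully nonlinear curvature flows in hyperbolic space*, arXiv:2111.10170.

[K] N. V. Krylov, *Nonlinear Elliptic and Parabolic Equations of the Second Order*, Reidel, 1987.

[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[LSW1] Q.-R. Li, W. Sheng and X.-J. Wang, *Flow by Gauss curvature to the Aleksandrov and dual Minkowski problems*, J. Eur. Math. Soc. 22 (2020), 893–923.

[LSW2] Q.-R. Li, W. Sheng and X.-J. Wang, *Asymptotic convergence for a class of fully nonlinear curvature flows*, J. Geom. Anal. 30 (2020), 834–860.

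[LXZ] H. Li, B. Xu and R. Zhang, *Asymptotic convergence for a class of anisotropic curvature flows*, arXiv:2103.00842.

[SSY] H. Sheng, W. Sheng and J. Yang, *Non-homogeneous curvature flows in hyperbolic space*, arXiv:2609.29199.

[SSY2] H. Sheng, W. Sheng and J. Yang, *Non-homogeneous curvature flows in a hemisphere*, arXiv:2609.31023.

[SY] W. Sheng and J. Yang, *Long time behavior of a class of non-homogeneous anisotropic fully nonlinear curvature flows*, arXiv:2508.07361.

[T] K. Tso, *Deforming a hypersurface by its Gauss–Kronecker curvature*, Comm. Pure Appl. Math. 38 (1985), 867–882.
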